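# Endpoints of the Chiral Transition at Weak Diquark Coupling: a universal two-endpoint window and a third endpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature mean-field phase diagram of the two-flavor Nambu–Jona-Lasinio model with vector coupling $G_V$ at weak diquark coupling $G_C$. We prove that the two-endpoint structure, found numerically by Kitazawa, Koide, Kunihiro and Nemoto, occurs for every sufficiently small $G_C>0$, with or without color neutrality. Let $G_0$ be the vector coupling at which cold unpaired matter loses its first-order transition. As $G_V$ increases from $G_0$, the number of endpoints is exactly one, three, two and zero. The three-endpoint regime is caused by the unpaired blue quarks and needs no electric neutrality. The edges $G_2<G_3$ of the two-endpoint window obey $(G_3-G_0)/(G_2-G_0)\to 4e^{2\gamma}/7\zeta(3)\simeq1.508$, independently of the model parameters.

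## 1. Introduction

The first-order chiral transition of dense quark matter is usually drawn as a line that starts at $T=0$ and has one endpoint. Kitazawa, Koide, Kunihiro and Nemoto [1,2] found that it can have two when color superconductivity (CSC) and a repulsive vector interaction are both present. In their Nambu–Jona-Lasinio (NJL) calculation at $G_C=0.6G_S$, this happens for $0.33\le G_V/G_S\le0.38$. They attributed the lower endpoint to a sufficiently large gap, which smears the Fermi surface and opens a crossover starting from $T=0$ [3]. They also asked whether the structure survives color neutrality [1].

Later work obtained additional endpoints from additional ingredients. The axial anomaly can produce one for three flavors [4]. Electric neutrality separates the $u$ and $d$ Fermi surfaces and gives three endpoints [5], or up to four together with the vector interaction [6]. Reference [6] also reports a numerical check that a color chemical potential changes little. These results rest on numerical solutions at selected couplings or on Ginzburg–Landau coefficients treated as parameters. To our knowledge, the number of endpoints has not been derived from the gap equations, and it was not known whether a minimum pairing strength is needed.

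In this article we settle both points at weak pairing in the model of [1], for a range of masses and scalar couplings. No minimum strength is needed, and color neutrality does not change the result. We obtain the thresholds in closed form, and we find a regime with three endpoints at equal $u$ and $d$ chemical potentials.

The reason is as follows. The gap depends exponentially on the density, so the condensation energy is concave in the density and favors phase separation. That a large compressibility can make a continuous transition first order is an old idea [7]; Son, Stephanov and Yee [8] give a Landau argument for a superfluid near a liquid–gas critical point. What decides the number of endpoints is the temperature dependence of this effect. We show that it increases monotonically from $T=0$ to $T_c$, although the gap itself decreases.

## 2. Thermodynamic Potential

The Lagrangian is that of [1],

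$$
\mathcal L=\bar\psi(i\gamma\cdot\partial-m)\psi+G_S\{(\bar\psi\psi)^2+(\bar\psi i\gamma_5\boldsymbol\tau\psi)^2\}
+G_C(\bar\psi i\gamma_5\tau_2\lambda_2\psi^C)(\bar\psi^Ci\gamma_5\tau_2\lambda_2\psi)-G_V(\bar\psi\gamma^\mu\psi)^2 ,
$$

with a three-momentum cutoff $\Lambda$. As there, we use the mean-field approximation with homogeneous condensates. We assume

$$
0<m\le\Lambda/10,\qquad 0<G_S\Lambda^2\le2.6 . \tag{1}
$$

The values of [2], $m=5.5$ MeV, $\Lambda=631$ MeV and $G_S=5.5\ \mathrm{GeV}^{-2}$, satisfy (1). We set $\Lambda=1$ and write $\mu$ and $\rho$ for the quark chemical potential and density.

Let $M$ be the constituent mass, $E=\sqrt{p^2+M^2}$ and $s=|\Delta|^2$. Let $\nu_p$ and $\nu_b$ be the effective chemical potentials of the paired colors and of the blue quarks. Apart from the term $-G_V\rho^2$, the thermodynamic potential (Eq. (3.9) of [2] when $\nu_p=\nu_b$) is

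$$
\omega=\frac{(M-m)^2}{4G_S}+\frac{s}{4G_C}-\frac1{\pi^2}\int_0^1p^2dp\sum_\pm\Big\{h_T(E\pm\nu_b)+2h_T\big(\sqrt{(E\pm\nu_p)^2+s}\,\big)\Big\},
$$

where $h_T(x)=|x|+2T\ln(1+e^{-|x|/T})$. It is convex in $s$ and concave in $(\nu_p,\nu_b)$.

We treat two cases together. Without neutrality, $\nu_p=\nu_b=\nu$. With color neutrality, $\nu_p$ and $\nu_b$ are independent and $\nu$ denotes $(2\nu_p+\nu_b)/3$. In both cases define

$$
f(\rho,T)=\min_{M,\ s\ge0}\ \max_{\nu_p,\nu_b}\,[\omega+\nu\rho],\qquad D(\rho,T)=-\tfrac12\,\partial_\rho^2f . \tag{2}
$$

In the neutral case the maximization gives each color the density $\rho/3$.

The prescription of [2] is to solve $\nu=\mu-2G_V\rho$ and $\rho=-\partial_\nu\omega$ at given $(M,s)$, and then to minimize $\omega-G_V\rho^2$. By concavity, this is the same as minimizing $f+G_V\rho^2-\mu\rho$ over $\rho$. The function $f$ does not depend on $G_V$, in line with the observation in [2] that $G_V$ drops out of the gap equations at fixed density. A first-order transition therefore occurs when $D$ exceeds $G_V$ at some density.

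### The BCS functions

For $T\ge0$ and $s\ge-T^2/2$, not both zero, put

$$
U(s,T)=\int_{-\infty}^\infty\Big[h_T\big(\sqrt{\xi^2+s}\,\big)-|\xi|-\frac{s}{2\sqrt{\xi^2+1}}\Big]d\xi,\qquad L=\partial_sU .
$$

Negative $s$ is allowed because $h_T(x)$ is analytic in $x^2$ for $x^2>-\pi^2T^2$. The function $L$ decreases in both variables. The standard BCS integrals [9] give

$$
L(s,0)=-\tfrac12\ln s,\qquad L(0,T)=\ln(t_c/T),\qquad t_c=e^\gamma/\pi .
$$

Let $d(t)$ solve $L(d,t)=0$. This is the universal squared gap (see also [10]), with $d(0)=1$ and $d(t_c)=0$. It continues smoothly to negative values up to some $t_+>t_c$. Define

$$
\varphi(t)=U(d(t),t),\qquad \Psi(t)=-\frac1{2\,\partial_sL(d(t),t)} .
$$

A change of variable gives $U(c^2s,cT)=c^2[U(s,T)-s\ln c]$. Hence the stationary value in $s$ of $U(s,T)+\theta s$ is $e^{2\theta}\varphi(t)$, with $t=Te^{-\theta}$. At fixed $T$,

$$
\partial_\theta(e^{2\theta}\varphi)=e^{2\theta}d,\qquad \partial_\theta^2(e^{2\theta}\varphi)=2e^{2\theta}\Psi . \tag{3}
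$$

**Lemma 1.** *We have $\Psi'>0$ on $(0,t_c]$, and*

$$
\Psi(0)=1,\qquad \Psi(t_c)=\frac{4e^{2\gamma}}{7\zeta(3)}\simeq1.508 .
$$

*As $t\to0$,*

$$
\varphi-\tfrac12\simeq\sqrt{8\pi}\,t^{3/2}e^{-1/t},\qquad d-1\simeq-\sqrt{8\pi t}\,e^{-1/t},\qquad \Psi-1\simeq\sqrt{2\pi/t}\,e^{-1/t}, \tag{4}
$$

*and each derivative multiplies these leading terms by $t^{-2}$.*

*Proof.* On the curve $L=0$, $\Psi$ equals $e^{2L}/(-2\partial_sL)$. This expression is invariant under $(s,T)\to(c^2s,cT)$. We may therefore evaluate it at $T=1/2$ and $s=\sigma=d/4t^2$, where $d\sigma/dt<0$.

Put $\epsilon=\sqrt{\xi^2+\sigma}$ and $z=\tanh\epsilon/\epsilon$. The partial fraction expansion of $\tanh$ gives

$$
P\equiv-2\partial_\sigma L=-\int_0^\infty\frac1\epsilon\frac{dz}{d\epsilon}\,d\xi=\pi\sum_{n\ge0}\big[\sigma+(n+\tfrac12)^2\pi^2\big]^{-3/2}. \tag{5}
$$

Let $Y=\int_0^\infty\mathrm{sech}^2\epsilon\,d\xi$, and let $\langle\cdot\rangle$ denote the average with weight $\mathrm{sech}^2\epsilon\,d\xi/Y$. Integrating $\partial_\xi(\xi z)$ gives $Y+\sigma P=1$. Also $dY/d\sigma=-Y\langle z\rangle$. These two identities yield

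$$
\frac{d\ln\Psi}{d\sigma}=-P-\frac{P'}P=-Y\Big(\langle z\rangle+\frac{P'}P\Big).
$$

Set $X=\sigma+2$. By (5), $-P'/P<3/(2X)$, so it suffices to show $\langle z\rangle>3/(2X)$.

Integration by parts gives $\langle\xi^2z\rangle=1/2$, and $\sinh\epsilon\ge\epsilon$ gives $1/z\le(1+\sigma+\xi^2)z$. The Cauchy–Schwarz inequality then implies

$$
1\le\langle z\rangle\langle1/z\rangle\le(1+\sigma)\langle z\rangle^2+\tfrac12\langle z\rangle .
$$

At $\langle z\rangle=3/(2X)$ the right side equals $1-(1-3/(2X))^2<1$. Thus $\langle z\rangle>3/(2X)$, and $\Psi'>0$.

The value $\Psi(0)$ follows from $L(s,0)$, and $\Psi(t_c)$ follows from (5) at $\sigma=0$. Finally, for $s>0$,

$$
U(s,t)=\frac s2(1-\ln s)+4t\sqrt s\sum_{j\ge1}\frac{(-1)^{j+1}}jK_1(j\sqrt s/t),
$$

and this series may be differentiated term by term. So $\varphi=\frac12+4tK_1(1/t)$, up to $e^{-2/t}$ times a power of $t$ in each derivative. Equation (3) gives $d=2\varphi-t\varphi'$ and $\Psi=d-td'/2$, and (4) follows. ∎

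We choose $t_+$ so that $\Psi'>0$ and $d>-t^2/4$ on $(0,t_+]$.

### Expansion at small gap and temperature

Let $y$ collect $u=M^2$ and the chemical potentials. We take $y$ in a compact set on which $0<M<\nu_{p,b}<\sqrt{1+M^2}$. Write $\omega_0(y)$ for $\omega$ at $s=T=0$. The densities of states per color are $N_i=2\nu_i\sqrt{\nu_i^2-M^2}/\pi^2$, for $i=p,b$.

**Lemma 2.** *For $s\ge-T^2/2$ and small $\eta=\sqrt{s+T^2}>0$,*

$$
\omega=\omega_0-\frac{\pi^2}6N_bT^2-N_p\,[U(s,T)+\theta s]+r,\qquad \theta=\kappa(y)-\frac1{4G_CN_p}. \tag{6}
$$

*Here $\kappa$ is smooth, $\kappa$ and $r$ do not depend on $G_C$, and*

$$
|\partial_y^\alpha\partial_s^i\partial_T^l\,r|\le C_{\alpha il}\,\eta^{3-2i-l}. \tag{7}
$$

*At $s=0$, $\omega$ is smooth in $(y,T)$ and equals $\omega_0-\frac{\pi^2}6(N_b+2N_p)T^2+O(T^4)$.*

*Proof.* Let $\chi(\xi)$ be a smooth even cutoff of small support, equal to 1 near $\xi=0$, where $\xi=E-\nu_i$. The antiquark terms and the terms weighted by $1-\chi$ are smooth in $(y,s,T)$. Their $T$ dependence vanishes to all orders at $T=0$. They therefore contribute a constant, a term linear in $s$, and a remainder obeying (7).

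In the other terms write $p^2dp=n(\xi)d\xi$, with $n=pE$. For unpaired quarks, the substitution $\xi=T\xi'$ shows that the thermal part is smooth and even in $T$. Its leading term is $-\pi^2N_iT^2/6$ per color. This handles the blue quarks and proves the last assertion.

For paired quarks, write the even part of $\chi n$ as $n(0)\chi+\xi^2\tilde n$, with $\tilde n$ smooth and compactly supported. Put

$$
j=h_T\big(\sqrt{\xi^2+s}\,\big)-|\xi|-\frac s{2|\xi|}.
$$

At $\eta=1$, each $\xi^2\partial_s^i\partial_T^lj$ is bounded uniformly in $\xi$. Homogeneity then gives $|\xi^2\partial_s^i\partial_T^lj|\le C\eta^{3-2i-l}$ for all $\eta$.

Up to a constant and a term linear in $s$, the $\tilde n$ integral is $\int\xi^2\tilde n\,j\,d\xi$, and the $\chi$ integral is $n(0)[U-\int(1-\chi)j\,d\xi]$. Both integrals of $j$ obey (7). Collecting the terms linear in $s$ defines $\kappa$. ∎

The zero-temperature gap is $\Delta_0(y)=e^{\theta(y)}$ to leading order. Comparing $\partial_s\omega$ with (6) at $T=0$, $s\to0$ gives, with $\nu=\nu_p$ and $k=\sqrt{\nu^2-M^2}$,

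$$
\kappa=\ln\Big[2\sqrt{(\nu-M)(\sqrt{1+M^2}-\nu)}\,\Big]+\frac1{2k\nu}\int_0^1\Big[\frac{p^2-k\nu p/E}{|E-\nu|}+\frac{p^2}{E+\nu}\Big]dp .
$$

## 3. Phase Diagrams

### Unpaired matter

We begin with $s=T=0$, where the two cases in (2) coincide. Here $\rho=2k^3/\pi^2$ with $0\le k\le1$. Put $g=12G_S/\pi^2$ and

$$
I_n=\frac m{gM^n}+\int_k^1\frac{p^2dp}{E^n}.
$$

The free energy at fixed $M$ is $(M-m)^2/4G_S-(6/\pi^2)\int_k^1p^2E\,dp$. Positive $M$ is favored, and the second derivative in $u$ is $3I_3/2\pi^2>0$. The unique minimum solves $I_1=1/g$.

Call the minimum value $f_0(\rho)$ and the corresponding mean fields $y_0(\rho)$. Then $f_0'=\nu=\sqrt{k^2+M^2}$. Define

$$
w=-\frac{d\ln\nu}{d\ln k},\qquad D_0=-\tfrac12f_0''=\frac{w\nu}{6\rho},\qquad G_0=\sup_\rho D_0 .
$$

Thus $G_0$ is the critical vector coupling of cold unpaired matter (compare [11]). We assume $G_0>0$, which means that unpaired matter has a first-order transition at $T=G_V=0$.

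**Lemma 3.** *Under these assumptions $w<1$ at all densities. The maximum of $D_0$ is attained at a single interior density $\rho_0$, and $D_0''(\rho_0)<0$.*

*Proof.* Let a dot denote $k\,d/dk$. We have $\dot I_n=-k^3\nu^{-n}-\frac n2\dot u\,I_{n+2}$, and $n=1$ gives $\dot u=-2k^3/(\nu I_3)<0$. Set

$$
x=\frac{k^2}{\nu^2},\qquad a=\frac{x^{3/2}}{I_3},\qquad b=a^2\nu^2\frac{I_5}{I_3}.
$$

Then $w=a-x$. Differentiating, and using $I_3I_7\ge I_5^2$ in the last relation, we get

$$
\dot x=2x(1+w),\qquad \dot a=3a(1+w)+a^2-3b,\qquad \dot b\ge b(6+4w+3a)-\frac{4b^2}a-a^3 . \tag{8}
$$

(i) *The bound $w<1$.* Condition (1) gives $1/g\ge(1-e^{-1})/2$. It also gives $M\le1$, because $I_1<1/g$ at $M=1$, $k=0$.

Let $q=\max(k,e^{-1/2})$ and $\alpha=m/(gM)$. Since $p^2/E^3\le1/p$,

$$
(q^2+M^2)I_3-I_1\ge\frac{\alpha q^2}{M^2}-\int_q^1\Big(p-\frac{q^2}p\Big)dp .
$$

With $\tau=eq^2\in[1,e]$, this implies

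$$
(q^2+M^2)I_3-\frac{q^2}2\ \ge\ \alpha q^2+\frac{\tau-1-\tau\ln\tau}{2e}.
$$

The right side is nonnegative at $\tau=1$. For $\tau>1$ we have $q=k$, and $I_1=1/g$ gives $\alpha\ge(\tau-1)/2e$. The right side is then again nonnegative, because

$$
\tau\ln\tau\le\tfrac12(\tau-1)(\tau+1)\le(\tau-1)(1+\tau/e).
$$

Hence $I_3\ge x/2$, and $w\le2\sqrt x-x<1$.

(ii) *The set $\{w>0\}$ is an interval.* Put $\ell=1+w$, so that $0<a<\ell<2$. By (8), the logarithmic derivative of $a/x$ is $S/a$, where $S=a(\ell+a)-3b$. At $S=0$ we have $\dot a=2a\ell$ and $\dot w=2w\ell$, and (8) gives

$$
\dot S/a\le-4\ell-2a-\tfrac13a\ell+\tfrac43(\ell^2+a^2)<0 .
$$

Every stationary point of $a/x$ is thus a strict maximum, so $\{a/x>1\}=\{w>0\}$ is an interval. It stays away from both ends, since $a/x\to0$ as $k\to0$ and $a/x\le gm^2<1$ at $k=1$.

(iii) *The maximum.* By (8), $\dot D_0=\nu R/6\rho$, where

$$
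R=x+a^2+aw+w^2-3b .
$$

At $R=0$ we have $\dot w=w(w+3)$ and $\dot a=2a(1+w)+w(1-w)$. Inserting these and the bound on $\dot b$ gives

$$
\begin{aligned}
\dot R&\le-4x-x(5a+3w)-3w(a+w)^2+\frac{4(x+a^2+aw+w^2)^2}{3a}\\
&=\frac x{3a}\big[4x(1+x)^2-12a-15ax(1-w)\big].
\end{aligned}
$$

With $a=x+w$, the bracket is convex in $w$. It equals $x(4x^2-7x-8)<0$ at $w=0$ and $4(1+x)(x^2+x-3)<0$ at $w=1$. So every stationary point of $D_0$ in the interval of (ii) is a nondegenerate maximum, and there is exactly one. ∎

For the parameters of [2], evaluating the elementary integrals at $M=0.35$ gives $k\simeq0.427$, $I_3\simeq0.649$ and $w\simeq0.115$. Hence $D_0\simeq0.305G_S$ there, which verifies $G_0>0$. Since $R\simeq0.02$, this point is close to the maximum.

Along $y_0(\rho)$ the density of states is $N=2k\nu/\pi^2$. Let $N_0$ and $w_0$ be the values at $\rho_0$. Using $\nu''(\rho_0)=0$, we find

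$$
\frac{N'}N=\frac{1-w}{3\rho}>0,\qquad N''(\rho_0)=-\frac{2(1+w_0)N_0}{9\rho_0^2}<0 . \tag{9}
$$

### Paired matter

We now include pairing. Let $\bar\Delta=\Delta_0(y_0(\rho_0))$, which is exponentially small in $1/G_C$, and put

$$
A=\frac{(1-w_0)^2\,\bar\Delta^2}{144\,G_C^2N_0\,\rho_0^2}.
$$

The function $f_0'+2G_0\rho$ is strictly increasing. Let $\mu_0$ be its value at $\rho_0$. Let $\mathcal M$ be any closed interval in the interior of its range, with $\mu_0$ in the interior of $\mathcal M$.

**Theorem.** *Assume (1) and $G_0>0$. There are $\bar T,\varepsilon>0$, independent of $G_C$, such that the following holds for all sufficiently small $G_C>0$, with or without color neutrality, in the region $0\le T\le\bar T$, $\mu\in\mathcal M$, $G_0\le G_V\le G_0+\varepsilon$.*

**(1)** *There are thresholds $G_0<G_1<G_2<G_3$ with the following phase diagrams.*

| Vector coupling | Temperatures with a first-order transition | Endpoints |
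|---|---|---|
| $G_0\le G_V<G_1$ | $0\le T<T_3$ | 1 |
| $G_1<G_V<G_2$ | $0\le T<T_1$ and $T_2<T<T_3$, with $T_1<T_2$ | 3 |
| $G_2<G_V<G_3$ | $T_2<T<T_3$, with $T_2>0$ | 2 |
| $G_3<G_V$ | none | 0 |

*At each listed temperature there is exactly one first-order transition. Both $\rho$ and $M$ jump there, and the jumps tend to zero at the endpoints.*

**(2)** *As $G_C\to0$,*

$$
G_2-G_0=A\,[1+O(G_C)],\qquad G_3-G_0=\frac{4e^{2\gamma}}{7\zeta(3)}\,A\,[1+O(G_C)],
$$

$$
G_2-G_1=\frac{\pi^2(1+w_0)N_0\,\bar\Delta^2}{216\,\rho_0^2\,\ln^2G_C}\,[1+o(1)] .
$$

**(3)** *The endpoint at $T_3=t_c\bar\Delta\,[1+O(G_C^2)]$ is a tricritical point, beyond which the line continues as the second-order CSC transition. The endpoints at $T_1$ and $T_2$ appear together at $G_V=G_1$, inside the CSC phase, at the temperature*

$$
T_d=\frac{\bar\Delta}{2\ln(1/G_C)}\,[1+o(1)] .
$$

*If $G_V=G_0+\lambda A$ with fixed $1<\lambda<\Psi(t_c)$, the lower endpoint lies inside the CSC phase and $T_2/\bar\Delta\to\Psi^{-1}(\lambda)$.*

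*Proof.* We write $O_*(\Delta_0^n)$ for a function whose derivatives $\partial_y^\alpha(\Delta_0\partial_T)^l$ are all bounded by $CG_C^{-p}\Delta_0^n$, where $C$ and $p$ depend on the order of the derivative. The same notation applies with $\rho$ in place of $y$. For $n>0$, these bounds are smaller than any power of $G_C$.

*Step 1: location of the global minimum.* We have

$$
0\le h_T(x)-|x|\le2T\ln2,\qquad 0\le h_T(\sqrt{x^2+s})-h_T(x)\le\sqrt s .
$$

Hence $\Xi=\min_{s\ge0}\omega$ differs from $\omega_0$ by at most $C(T+G_C)$, uniformly in $M$ and the chemical potentials. Since $\omega$ is convex–concave and grows with large $s$, the minimax theorem lets us interchange the minimum over $s$ with the maximum in (2). Thus $f\to f_0$ uniformly as $T,G_C\to0$.

The function $f_0+G_0\rho^2$ is strictly convex. For small $\bar T$, $\varepsilon$ and $G_C$, all equilibrium densities with $\mu\in\mathcal M$ therefore lie inside a fixed compact interval $\mathcal R\subset(0,2/\pi^2)$. For $\rho\in\mathcal R$, the same uniform bound confines the optimal $y$ to a small neighborhood of $y_0(\rho)$, where Lemma 2 applies.

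*Step 2: the free energy.* By (6), the gap equation is $L(s,T)+\theta=\partial_sr/N_p$. For $T\ge t_+\Delta_0$,

$$
\partial_s\omega|_{s=0}=N_p\ln(T/t_c\Delta_0)+O(T)>0,
$$

so $s=0$ by convexity. For $t=T/\Delta_0\le t_+$, rescale $s$ by $\Delta_0^2$. By (7), the equation becomes an $O_*(\Delta_0)$ perturbation of $L=0$, whose root is simple. Therefore

$$
s=\Delta_0^2\,d(t)+O_*(\Delta_0^3).
$$

By convexity, this root is the minimizer when it is positive, and otherwise the minimizer is $s=0$. At the root,

$$
\omega=\omega_0-\frac{\pi^2}6N_bT^2-N_p\Delta_0^2\,\varphi(t)+O_*(\Delta_0^3).
$$

It follows that $\Xi$ is continuously differentiable and piecewise smooth in $y$, with Hessian uniformly close to that of $\omega_0$. The latter is invertible at $y_0(\rho)$: its chemical-potential block is negative definite, and the Schur complement is $3I_3/2\pi^2$. So $\Xi+\nu\rho$ has a unique stationary point near $y_0(\rho)$, and it is continuous in $(\rho,T)$. In particular, $\partial_\rho f=\nu$ is continuous.

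Apply the implicit function theorem to each branch. On the paired branch, $y-y_0(\rho)=O_*(\Delta_0^2)$. By stationarity, this shift changes the free energy only by $O_*(\Delta_0^4)$. The normal and paired free energies are thus

$$
\begin{aligned}
f^{\rm n}&=f_0-\frac{\pi^2}2NT^2+O(T^4),\\
f^{\rm s}&=f_0-\frac{\pi^2}6NT^2-N\Delta_0^2\,\varphi(T/\Delta_0)+O_*(\Delta_0^3).
\end{aligned} \tag{10}
$$

Here $N$ and $\Delta_0$ are evaluated on $y_0(\rho)$, and both expansions may be differentiated in $\rho$. Since $\nu_p=\nu_b$ on $y_0(\rho)$, color neutrality affects only the remainders. On both branches $\partial_\rho M<0$, as in unpaired matter.

The paired branch applies exactly when its $s$ is positive, that is, for

$$
T<T_c(\rho)=t_c\Delta_0+O_*(\Delta_0^2).
$$

By (6) and (9),

$$
\theta'=\frac{1-w}{12G_CN\rho}+O(1)>0,\qquad \theta''=O(G_C^{-1}). \tag{11}
$$

Thus $T_c(\rho)$ is strictly increasing on $\mathcal R$.

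*Step 3: where $D$ can reach $G_0$.* On the normal branch, $D^{\rm n}=D_0+\frac{\pi^2}4N''T^2+O(T^4)$. Lemma 3 and (9) show that $D^{\rm n}<G_0$ on $\mathcal R$ for $0<T\le\bar T$, if $\bar T$ is small. At $T=0$, all of $\mathcal R$ is paired.

On the paired branch, (3) and (10) give $D^{\rm s}=D_0+\Delta_0^2Q+O_*(\Delta_0^3)$, with

$$
Q=N\theta'^2\,\Psi(t)+\big(N'\theta'+\tfrac12N\theta''\big)d(t)+\tfrac12N''\Big(\varphi(t)+\frac{\pi^2}6t^2\Big). \tag{12}
$$

By Lemma 3, $D_0\le G_0-c(\rho-\rho_0)^2$ on $\mathcal R$ for some $c>0$. Hence $D\ge G_0$ is possible only on the paired branch and inside

$$
J=[\rho_0-G_C^3,\ \rho_0+G_C^3].
$$

On $J$ we have $\Delta_0=\bar\Delta[1+O(G_C^2)]$. From now on $t=T/\bar\Delta$, and $Q(t)$ denotes (12) at $\rho_0$. Fix $t_1\in(t_c,t_+)$. For $t\ge t_1$, all of $J$ is normal.

For $t\le t_1$, the function $D^{\rm s}$ is defined and strictly concave on $J$. Its maximum lies at $\rho_m(t)=\rho_0+O_*(\bar\Delta^2)$ and has the value

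$$
H(t)=G_0+\bar\Delta^2Q(t)+O_*(\bar\Delta^3). \tag{13}
$$

*Step 4: $H$ has exactly one minimum.* Put

$$
a_0=N_0\theta'(\rho_0)^2=\frac A{\bar\Delta^2}[1+O(G_C)],\qquad \beta=-\frac{\pi^2}6N''(\rho_0)>0 .
$$

At $T=0$ we have $\partial_T\omega=0$, so $H'(0)=Q'(0)=0$. The derivative of the remainder in (13), divided by $t$, is therefore still $O_*(\bar\Delta^3)$. Lemma 1 gives $|d'|+|\varphi'|\le C\Psi'$ on $(0,t_1]$. Using (11), we obtain

$$
\frac{H'(t)}{\bar\Delta^2\,t}=a_0[1+O(G_C)]\,\frac{\Psi'(t)}t-\beta+O_*(\bar\Delta). \tag{14}
$$

This is negative near $t=0$. Since $a_0$ is of order $G_C^{-2}$, it is positive at $t_1$.

At any zero of (14), $\Psi'/t$ is of order $G_C^2$. Lemma 1 then forces $t=[1+o(1)]/(2\ln(1/G_C))$. By (4), the derivative of (14) at such a zero is $\beta t^{-2}[1+o(1)]>0$. So there is exactly one zero $t_d$, and $H$ decreases before it and increases after it.

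Define $G_1=H(t_d)$ and $G_2=H(0)$. At $t_d$, Eqs. (4) and (14) give $a_0(\Psi-1)=O(t_d^3)$. Therefore

$$
G_2-G_0=A[1+O(G_C)],\qquad G_2-G_1=\tfrac12\beta\bar\Delta^2t_d^2\,[1+o(1)] .
$$

With (9), these are the stated formulas. They also show that $G_1>G_0$.

*Step 5: the CSC boundary.* Let $\rho_c(t)$ be the inverse of $T_c(\rho)/\bar\Delta$ on $J$. It is defined for $t$ in an interval within $O(G_C^2)$ of $t_c$. By (11), $\rho_c'$ is positive and of order $G_C$, and $\rho_c''=O(G_C)$. Matter is paired for $\rho>\rho_c$.

Since $\rho_m'$ is exponentially small, $\rho_c-\rho_m$ has exactly one zero $t_m$. For $t\le t_m$, the supremum of $D$ over the paired part of $J$ is $H(t)$. For $t\ge t_m$, it is the boundary value $B(t)=D^{\rm s}(\rho_c(t),t)$.

On $J$ we have $\partial_\rho D^{\rm s}=O(G_C^3)$, so

$$
B''=(\partial_\rho^2D^{\rm s})\,\rho_c'^2+(\partial_\rho D^{\rm s})\,\rho_c''+O_*(\bar\Delta^2)<0 .
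$$

Moreover, $B(t_m)=H(t_m)$ and $B'(t_m)=H'(t_m)>0$, while $B<G_0$ when $\rho_c$ reaches the right end of $J$. Thus $B$ rises to a single maximum $G_3$ and then falls through $G_0$.

We have $H(t_m)\le G_3$, and $B\le H$ everywhere. Equations (12) and (13) therefore give

$$
G_3-G_0=A\,\Psi(t_c)\,[1+O(G_C)] .
$$

In particular, $G_3>G_2$.

*Step 6: counting.* Let $G_*(t)$ equal $H$ up to $t_m$ and $B$ afterwards, until it reaches $G_0$. We have shown that $G_*$ falls from $G_2$ to $G_1$, rises to $G_3$, and falls to $G_0$, strictly monotonically on each piece. At higher temperatures up to $\bar T$, we have $D<G_0$.

If $G_V\ge G_*(t)$, or if $T$ lies in this higher range, $f+G_V\rho^2$ is strictly convex on $\mathcal R$ and there is no jump. If $G_V<G_*(t)$, the set $\{D>G_V\}$ is a single interval in $J$, because $D^{\rm s}$ is concave there. Then $f+G_V\rho^2$ has exactly one common tangent. Its slope is $\mu_0+o(1)\in\mathcal M$, and by uniqueness it varies continuously with $T$.

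The jump in $\rho$ implies a jump in $M$, since $\partial_\rho M<0$. It tends to zero as $G_*(t)\to G_V$, because the limiting function is strictly convex. The endpoints are therefore the solutions of $G_*(t)=G_V$, which proves the table.

A solution with $t<t_m$ lies at $\rho_m$, inside the CSC phase. A solution with $t>t_m$ lies at $\rho_c$. The first-order transition near it separates normal from paired matter, and beyond it $s$ vanishes continuously, so it is tricritical. The largest solution is always of this second kind. The remaining statements in (3) follow from (13) and Step 4. ∎

### Mechanism

Without pairing there is no first-order transition in the region of the theorem. At weak coupling, the detached line is therefore created by pairing.

The last term of (12) treats $\Delta^2$ and $T^2$ alike, as in the smearing argument of [1,3], and it does lower the threshold. However, it is smaller by a factor of order $G_C^2$ than the first term, which comes from the response of the gap to a change of density. That term is proportional to $\Psi=d/(1-Y)$, the squared gap divided by the superfluid fraction. Its growth with temperature produces the lower endpoint.

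At $T\ll\bar\Delta$ this growth is exponentially slow, while the gapless blue quarks lower the threshold in proportion to $T^2$. The crossover therefore first opens at $T_d>0$, and a short first-order line remains below it. This is the origin of the third endpoint.

The window $0.33\le G_V/G_S\le0.38$ reported in [1] lies above the estimate $G_0\simeq0.305G_S$, in the order the theorem predicts. Those numbers give $(G_3-G_0)/(G_2-G_0)\approx3$, so $G_C=0.6G_S$ is outside the range where the asymptotic formulas are accurate.

## 4. Summary

We have derived the low-temperature phase diagram of the NJL model with vector interaction at weak diquark coupling. The two-endpoint structure exists for arbitrarily weak pairing and survives color neutrality. The edges of its window are related by the universal number $4e^{2\gamma}/7\zeta(3)$. It is preceded by a three-endpoint regime caused by the blue quarks.

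The theorem is asymptotic. Its windows are exponentially narrow in $1/G_C$, and it does not determine the phase diagram at $G_C=0.6G_S$. Whether the third endpoint persists there can be tested by computing $\sup_\rho D(\rho,T)$ for $T$ well below the gap. We have not treated the chiral limit, electric neutrality, pairing among the blue quarks, fluctuations, or inhomogeneous condensates [12], any of which may change the result.
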